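\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem*{Remark*}{Remark}
\numberwithin{equation}{section}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\pd}{\mathrm{pd}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\WW}{\mathbb{W}}

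\title{Crystals of relative displays and windows\\ in all cohomological degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be smooth and proper over a ring $R$ in which $p$ is nilpotent. We attach to $X$ a crystal of perfect complexes of relative displays on the PD-thickenings of $R$, and a variant over the small Witt ring. We need no lifting of $X$, no hypothesis on its deformations and no bound on the degree. The relative Witt frame is built from the divided power filtration, and we prove that this is the smallest filtration that works. We also determine the torsion-free frames $A\to R$ over which crystalline cohomology carries windows in all degrees: they are exactly those whose ideal contains an element $w$ with $\sigma(w)\equiv p^{p-1}$ modulo $p^{p}$.
\end{abstract}

\section{Introduction}

Let $R$ be a ring in which the prime $p$ is nilpotent and let $X$ be a smooth proper $R$-scheme. Higher displays were introduced by Langer and Zink \cite{LZ07} to express how divisible the Frobenius is on the crystalline cohomology of $X$. Gregory and Langer \cite{GL21} proved three statements about them, for projective $X$ and in degrees $n<p$. They assume that $X$ has liftings with locally free Hodge cohomology and degenerate Hodge-de Rham spectral sequence (their conditions (A1) and (A2)). First, the Nygaard complexes define a display on $H^{n}_{\cris}(X/W(R))$. Second, this display comes from a window over any frame $A\to R$ to which $X$ lifts. Third, there is a crystal of relative displays, provided that $R$ is artinian and the special fibre of $X$ has a smooth versal deformation space. Such crystals are the main tool in the deformation theory of varieties of K3 type \cite{LZ19,Lau21}; see \cite{Gre23} for Calabi-Yau threefolds.

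This note is about the second and third statements. We remove the liftings, the deformation space and the bound $n<p$, and we determine over which frames this can be done.

For a $p$-adic PD-thickening $A\to R$ we consider two conditions on $X$:
\medskip

(B1) The $R$-modules $H^{j}(X,\Omega^{i}_{X/R})$ are projective, and the Hodge-de Rham spectral sequence of $X/R$ degenerates at $E_{1}$.
\medskip

(B2) The $A$-modules $H^{n}_{\cris}(X/A)$ are projective for all $n$.
\medskip

\noindent They hold if $X$ has a lifting to $A$ satisfying (A1) and (A2). We use them only to pass from complexes to cohomology groups, and for that step they are necessary.

We use Lau's description of displays \cite{Lau21}. A frame is a graded ring $\Lambda$ with an element $t\in\Lambda_{-1}$ and homomorphisms $\sigma,\tau:\Lambda\to\Lambda_{0}$. A display is a finite projective graded module $P=\bigoplus P_{r}$ with an isomorphism $P^{\sigma}\to P^{\tau}$. If a perfect complex is allowed in place of $P$, we speak of a \emph{perfect display} (Appendix, Def.~\ref{frame}). We call $r$ the \emph{grade}, to distinguish it from the cohomological degree.

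Let $S\to R=S/\fa$ be a PD-thickening with $p$ nilpotent in $S$. By a \emph{filtration} of $\fa$ we mean a chain of ideals $S=\fa_{0}\supset\fa_{1}=\fa\supset\fa_{2}\supset\cdots$ with $\fa_{i}\fa_{j}\subset\fa_{i+j}$. It defines a relative Witt frame $\cW_{S/R}(\fa_{\bullet})$, which is $W(S)$ in grade $0$ and $\tilde{\fa}_{i}\oplus VW(S)$ in grade $i\geq1$. Here the tilde denotes logarithmic Teichm\"uller representatives. The frames of \cite{LZ19,GL21} have $\fa_{i}=\fa^{i}$, and those of \cite{Lau21} have $\fa_{i}=\fa$. We write $\cW^{\pd}_{S/R}$ for the frame with $\fa_{i}=\fa^{[i]}$, and $\cW_{S}=\cW^{\pd}_{S/S}$.

For a smooth lifting $X_{S}$ of $X$, let $\cN^{r}_{rel/R}W\Omega^{\bullet}_{X_{S}/S}$ be the relative Nygaard complex of \cite{GL21}, formed with divided powers:
\begin{align*}
(W\mathcal{O}_{X_S})_{[F]}\oplus\tilde{\fa}^{[r]}W\mathcal{O}_{X_S}\xrightarrow{d\oplus d}\cdots
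&\xrightarrow{d\oplus d}(W\Omega^{r-1}_{X_S/S})_{[F]}\oplus\tilde{\fa}W\Omega^{r-1}_{X_S/S}\\
&\xrightarrow{dV+d}W\Omega^{r}_{X_S/S}\xrightarrow{d}\cdots
\end{align*}
The subscript $[F]$ means restriction of scalars along Frobenius. For $S=R$ this is the Nygaard complex $\cN^{r}W\Omega^{\bullet}_{X/R}$ of \cite{LZ07}. For $r\leq0$ it is the de Rham-Witt complex.

\begin{Theorem}\label{crystal}
Let $X$ be a smooth proper $R$-scheme and let $S\to R$ be any PD-thickening with $p$ nilpotent in $S$.

(a) The complex $R\Gamma_{\cris}(X/W(S))$ underlies a perfect display $M_{S/R}(X)$ over $\cW^{\pd}_{S/R}$. It is functorial in $X$ and commutes with base change along all morphisms of PD-thickenings. Its cohomology groups are all displays if and only if $X$ satisfies (B1), and (B2) for $A=W(S)$. In that case they too commute with base change.

(b) If $X_{S}$ is any smooth proper lifting of $X$, then $M_{S/R}(X)$ is the base change of $M_{S/S}(X_{S})$ along $\cW_{S}\to\cW^{\pd}_{S/R}$, and
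\[
M_{S/R}(X)_{r}\cong R\Gamma(X_{S},\cN^{r}_{rel/R}W\Omega^{\bullet}_{X_{S}/S}),
\]
compatibly with the maps $\hat{\iota}_{r},\hat{\alpha}_{r},\hat{F}_{r}$ of \cite{GL21}.

(c) Let $S$ be artinian local with perfect residue field, let the divided powers be nilpotent, and let $p\geq3$ or $pS=0$. Then (a) also holds with the small Witt ring $\WW(S)$ in place of $W(S)$, and $M_{S/R}(X)$ is the base change of the resulting perfect display.
\end{Theorem}

For $S=R$ one finds the predisplays of (\cite{LZ07}, Conj.~5.8). Our concern is the dependence on $S$, and our second result shows that the frame in Theorem~\ref{crystal} cannot be made smaller.

Consider two smooth proper $S$-schemes $X_{S},X'_{S}$ with the same reduction to $R$, both satisfying (B1) over $S$ and (B2) over $W(S)$. We call a filtration $\fa_{\bullet}$ \emph{sufficient in degree $n$} if, for every such pair, the crystalline isomorphism $H^{n}_{\cris}(X_{S}/W(S))\cong H^{n}_{\cris}(X'_{S}/W(S))$ extends to an isomorphism of the two displays after base change to $\cW_{S/R}(\fa_{\bullet})$.

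\begin{Theorem}\label{optimal}
\

(a) A filtration $\fa_{\bullet}$ is sufficient in all degrees if and only if $\fa^{[i]}\subset\fa_{i}$ for all $i$.

(b) For every $p$ and every $n\geq2$ there is an artinian nilpotent PD-thickening $S\to\FF_{p}$ for which the ordinary powers $\fa^{i}$ are not sufficient in degree $n$.
\end{Theorem}

\begin{Remark*}
Part (b) does not exclude abstract isomorphisms between the two displays. It shows that the powers of $\fa$ in (\cite{GL21}, Thm.~1.2) must be read as divided powers, even for $n<p$, if the crystal of displays is to lie over the usual crystal. The two readings agree when $\fa^{[p]}=0$.
\end{Remark*}

Now let $A\to R=A/\fa$ be a frame in the sense of \cite{LZ07}. Thus $A$ is a $p$-torsion-free $p$-adic ring with a Frobenius lift $\sigma$, and $\fa$ has divided powers. Let $X$ satisfy (B1) and (B2), and let $\phi$ be the Frobenius of $H=H^{n}_{\cris}(X/A)$. We say that $H$ \emph{carries a window} if there is a decomposition $H=L_{0}\oplus\cdots\oplus L_{n}$ such that $\bigoplus_{i\geq r}L_{i}$ lifts $\Fil^{r}H^{n}_{\dR}(X/R)$ for all $r$, $\phi(L_{i})\subset p^{i}H$, and $\bigoplus p^{-i}\phi|_{L_{i}}$ is a $\sigma$-linear isomorphism. For $n<p$ and suitably liftable $X$ this holds over every frame (\cite{LZ07}, Thm.~5.5). In higher degrees there is exactly one obstruction.

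\begin{Theorem}\label{windows}
For a frame $A\to R$ as above the following are equivalent.
\begin{enumerate}
\item[(i)] $H^{n}_{\cris}(X/A)$ carries a window for all $n$ and all smooth proper $X/R$ satisfying (B1) and (B2).
\item[(ii)] $H^{p}_{\cris}(X/A)$ carries a window for all smooth hypersurfaces $X\subset\mathbb{P}^{p+1}_{R}$.
\item[(iii)] There is $w\in\fa$ with $\sigma(w)\equiv p^{p-1}\bmod p^{p}A$.
\end{enumerate}
If they hold, the base change to $W(R)$ of any window as in (i) is the display formed by the groups $\mathbb{H}^{n}(X,\cN^{r}W\Omega^{\bullet}_{X/R})$.
\end{Theorem}

Condition (iii) holds if $p^{p-1}R=0$, so in particular for every frame of an $\FF_{p}$-algebra. It also holds if $\sigma(a)=p\epsilon$ for some $a\in\fa$ and $\epsilon\in A^{\times}$: take $w=a^{p}/p\epsilon$. For $W(k)\to W_{m}(k)$ with $k$ a perfect field it holds precisely when $m\leq p-1$. The case $m=1$ of (i) goes back to Mazur and Ogus (\cite{Maz73}, \cite{BO78}, \S8).

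\begin{Remark*}
All the existence statements come from one construction over what we call $\delta$-frames (Theorem~\ref{general}). These are frames with an operation $\vartheta$ from grade $i$ to grade $pi$, which takes the place of the $p$-th divided power. It is modelled on the operation $\widetilde{\delta}$ whose iterates Antieau, Krause and Nikolaus use to generate the Nygaard filtration of prismatic envelopes (\cite{AKN24}, \S3). Frames with $\delta$-structures also occur in (\cite{GM24}, \S5.4), (\cite{MM25}, \S9.1) and (\cite{HL26}, \S4). The first two of these papers relate such frames to prismatic $F$-gauges, which are another source of displays. We neither use $F$-gauges nor compare our construction with them. The necessity statements rest on an iterated Kodaira-Spencer map that is non-zero modulo $p$. Kodaira-Spencer classes play a similar role in Petrov's examples of non-semisimple Sen operators \cite{Pet23}.
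\end{Remark*}

We use crystalline cohomology \cite{BO78} and the relative de Rham-Witt complex \cite{LZ04} freely. The definition of $\delta$-frames, their elementary properties and the examples we need are collected in the appendix.

\section{Proof of the theorems}

We first prove the following general result. For a $\delta$-frame $\Lambda$ for $R$ (Appendix, Def.~\ref{deltaframe}) we write $A=\Lambda_{0}$. Dividing out the elements of positive grade gives a homomorphism $\Lambda\to R[t]$, and Lemma~\ref{kappa} gives a frame homomorphism $\kappa:\Lambda\to\cW_{R}$.

\begin{Theorem}\label{general}
Let $\Lambda$ be a $\delta$-frame for $R$ and let $X/R$ be smooth and proper.

(a) There is a perfect display $M=M(X/\Lambda)$ over $\Lambda$, functorial in the pair $(X,\Lambda)$ and compatible with base change along all morphisms of such $\delta$-frames, with
\[
M_{0}=M^{\tau}=R\Gamma_{\cris}(X/A),\qquad
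M\otimes^{L}_{\Lambda}R[t]=\bigoplus_{r\in\ZZ}R\Gamma(X,\Omega^{\geq r}_{X/R}).
\]

(b) Suppose that $\ker\sigma\cap\ker\tau=0$ in each $\Lambda_{i}$. Then all $H^{n}(M)$ are displays if and only if (B1) and (B2) hold.

(c) There is an isomorphism
\[
M\otimes^{L}_{\Lambda,\kappa}\cW_{R}\cong\bigoplus_{r\in\ZZ}R\Gamma(X,\cN^{r}W\Omega^{\bullet}_{X/R})
\]
compatible with $\hat{\iota}_{r},\hat{\alpha}_{r},\hat{F}_{r}$.
\end{Theorem}

The key is a graded version of the PD-polynomial algebra. Completions are $p$-adic and are taken in each grade separately.

\begin{Proposition}\label{onevariable}
Let $\Lambda$ be a $\delta$-frame and $f,h\in A$. There is a universal $\delta$-frame $\Lambda\langle y\rangle$ over $\Lambda$ with an element $y$ of grade $1$ such that $\delta(f+ty)=h$. It is the completion of the free $\Lambda$-module on the elements
\[
y_{k}=\prod_{m\geq0}\vartheta^{m}(y)^{k_{m}},\qquad k=\sum k_{m}p^{m},\quad 0\leq k_{m}<p,
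\]
and its part of grade $0$ is the completed PD-polynomial algebra over $A$ in $ty$. If $\Lambda$ is a $\delta$-frame for $R$, so is $\Lambda\langle y\rangle$. If $\Lambda$ is torsion-free, then $y_{k}$ is a polynomial of degree $k$ in $y$ over $\Lambda[1/p]$, with leading coefficient in $\frac{1}{k!}A^{\times}$.
\end{Proposition}

\begin{proof}
Suppose first that $\Lambda$ is torsion-free. Put $Q=\Lambda[1/p][y]$ and $\zeta=ty$, so that $Q_{0}=A[1/p][\zeta]$. Extend $\tau$ and $\sigma$ to $Q$ by $\tau(y)=\zeta$ and
\begin{equation}\label{sigmay}
\sigma(y)=\frac{(f+\zeta)^{p}+ph-\sigma(f)}{p}\ \in\ \frac{\zeta^{p}}{p}+\sum_{j<p}A\zeta^{j},
\end{equation}
and define $\vartheta$ on $Q$ by \eqref{axioms}. Let $D=\bigoplus_{k}A\zeta^{k}/k!$, with the PD-ideal $\cJ_{D}$ generated by $\cJ=t\Lambda_{1}$ and the $\zeta^{k}/k!$ for $k\geq1$. Since $\sigma(\zeta)\in pD$, both $\sigma$ and the $p$-th power map send $\zeta^{k}/k!$ into $pD$ for $k\geq1$. Hence $\sigma$ is a Frobenius lift on $D$.

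Put $\eta_{m}=\vartheta^{m}(y)\in Q_{p^{m}}$, so that
\begin{equation}\label{recursion}
p\eta_{m+1}=\eta_{m}^{p}-v^{p^{m}}\sigma(\eta_{m}).
\end{equation}
Applying $\sigma$ and using $\sigma(v)\equiv1\bmod p$, we find by induction that $\sigma(\eta_{m})\in D$. Applying $\tau$ and using $\tau(v)=p\tau(w)\in p\cJ$, we then find that $\tau(\eta_{m})\in\cJ_{D}$.

By \eqref{sigmay} and \eqref{recursion}, $\eta_{m}$ has degree at most $p^{m}$ in $y$. Write its coefficient of $y^{p^{m}}$ as $\epsilon_{m}p^{-\nu_{m}}$, where $\nu_{m}=(p^{m}-1)/(p-1)$. Then $\epsilon_{0}=1$ and
\[
\epsilon_{m+1}=\epsilon_{m}^{p}-p^{(p-1)\nu_{m}}\tau(w)^{p^{m}}\sigma(\epsilon_{m}).
\]
So $\epsilon_{m}\in1+\cJ$ is a unit of $A$. As $k!$ has $p$-adic valuation $\sum k_{m}\nu_{m}$, this proves the assertion on leading coefficients. Consequently the $y_{k}$ are linearly independent over $\Lambda$. Moreover the elements $t^{k}y_{k}=\tau(y_{k})$ with $k\leq l$ form an $A$-basis of the polynomials of degree $\leq l$ in $D$.

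We claim that $E=\bigoplus_{k}\Lambda y_{k}$ is a subring of $Q$. The element $\sigma(\eta_{m})\in D$ has degree at most $p^{m+1}$. Hence \eqref{recursion} expresses $\eta_{m}^{p}$ as a $\Lambda$-linear combination of $\eta_{m+1}$ and the $y_{k}$ with $k<p^{m+1}$. Substituting this into a monomial in the $\eta_{m}$ gives monomials of smaller degree in $y$, or of the same degree with fewer factors. By induction all monomials lie in $E$, which proves the claim.

We have $E_{\leq0}=D[t]$ and $\sigma(E)\subset D$, and $E$ is stable under $\vartheta$ by \eqref{identities}. So the completion $\Lambda\langle y\rangle$ of $E$ is a torsion-free $\delta$-frame. Let $\cE$ be a torsion-free $\delta$-frame over $\Lambda$ with an element $y$ as in the statement. Then \eqref{sigmay} holds in $\cE[1/p]$, so $Q\to\cE[1/p]$ commutes with $\sigma$ and $\vartheta$. It therefore maps $E$ into $\cE$. This is the universal property for torsion-free targets.

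For general $\Lambda$, choose a cover $\Lambda'\to\Lambda$ and lifts $f',h'$ of $f,h$, and form $E'$ as above. Let $\Lambda\langle y\rangle$ be the completion of $E'\otimes_{\Lambda'}\Lambda$. By Lemma~\ref{basic}(a) it is a $\delta$-frame, covered by $\Lambda'\langle y\rangle$. The basis $(y_{k})$ shows that $t$, as a map from grade $1$ to grade $0$, has the same kernel and cokernel on $\Lambda\langle y\rangle$ as on $\Lambda$.

It remains to check the universal property for an arbitrary pair $(\cE,y)$. Uniqueness is clear from the basis. For existence choose a cover $\cE'\to\cE$ and lifts $y_{*},f_{*}\in\cE'$ of $y,f$. Then $h_{*}=\delta(f_{*}+ty_{*})$ lifts $h$. By Lemma~\ref{basic}(b), $\Lambda''=\Lambda'\times_{\cE}\cE'$ is a cover of $\Lambda'$. Form $E''$ from its elements $(f',f_{*})$ and $(h',h_{*})$. The torsion-free case gives $E''\to\cE'\to\cE$, compatible with all operations. This map factors through $E''\otimes_{\Lambda''}\Lambda=E'\otimes_{\Lambda'}\Lambda$ and extends to the completion.
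\end{proof}

\subsection{Proof of Theorem \ref{general}(a)}

Let $B$ be an $R$-algebra that is \'etale over a polynomial algebra. A \emph{chart} is a finite subset $\Sigma\subset B$ containing a system $T$ of \'etale coordinates. Consider $\delta$-frames $\cE$ over $\Lambda$, for some ring $C$, equipped with an $R$-algebra map $B\to C$ and with lifts $x_{s}\in\cE_{0}$ of the images of the $s\in\Sigma$ such that $\delta(x_{s})=0$.

\begin{Lemma}\label{envelope}
These data have an initial object $\cD_{\Sigma}$, which is a $\delta$-frame for $B$. It carries canonical commuting $\Lambda$-linear derivations $\partial_{s}$, $s\in\Sigma$, of grade $-1$, with $\partial_{s}x_{s}=t$, $\partial_{s}x_{s'}=0$ for $s'\neq s$, and
\begin{align}
\partial_{s}\sigma(z)&=t\,x_{s}^{p-1}\sigma(\partial_{s}z),\label{dsigma}\\
\partial_{s}\vartheta(z)&=z^{p-1}\partial_{s}z-v^{i-1}w\,x_{s}^{p-1}\sigma(\partial_{s}z)\qquad\text{for $z$ of grade $i\geq1$}.\label{dtheta}
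\end{align}
A morphism $g:(\Lambda,B,\Sigma)\to(\Lambda^{*},B^{*},\Sigma^{*})$ induces a map $g:\cD_{\Sigma}\to\cD_{\Sigma^{*}}$ with $\partial_{s^{*}}g=\sum_{g(s)=s^{*}}g\,\partial_{s}$.
\end{Lemma}

\begin{proof}
Choose a cover $\Lambda'$ of $\Lambda$, with $A'=\Lambda'_{0}$. Lift $B$ to an \'etale algebra over $A'[x_{s}:s\in T]$ (\cite{Stacks}, Tag 04D1) and let $B'$ be its completion. The Frobenius lift with $\sigma(x_{s})=x_{s}^{p}$ extends uniquely to $B'$. The congruence $z^{p}\equiv v^{i}\sigma(z)\bmod p$ is preserved by sums and products, so $\cB'=\Lambda'\widehat{\otimes}_{A'}B'$ is a torsion-free $\delta$-frame. It covers $\cB=\Lambda\widehat{\otimes}_{A'}B'$. The sequence $0\to\cB_{1}\to\cB_{0}\to B\to0$ is exact, by flatness and because $B$ is killed by a power of $p$. Hence $\cB$ is a $\delta$-frame for $B$.

Let $\cE$ be as above. For large $m$ the kernel of $\cE_{0}/p^{m}\to C$ is a nil ideal. So there is a unique $A$-algebra map $\cB_{0}\to\cE_{0}$ that lifts $B\to C$ and respects the $x_{s}$, $s\in T$. It commutes with $\delta$, because the two resulting maps $\cB_{0}\to W_{2}(\cE_{0})$ agree by \'etaleness. Thus $\cD_{T}=\cB$.

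For $s\in\Sigma\setminus T$ choose a lift $f_{s}\in B'$ of $s$. In $\cE$ we have $x_{s}=f_{s}+ty_{s}$ for a unique $y_{s}\in\cE_{1}$. Hence $\cD_{\Sigma}$ is obtained from $\cB$ by applying Proposition~\ref{onevariable} to each pair $(f,h)=(f_{s},0)$.

We construct the derivations on $\cB'[1/p][y_{s}:s\notin T]$. For $s\notin T$ let $\partial_{s}=\partial/\partial y_{s}$. For $s\in T$ let $\partial_{s}$ be $t\,\partial/\partial x_{s}$ on $\cB'$, and put $\partial_{s}y_{s'}=-\partial f_{s'}/\partial x_{s}$. These derivations commute and have the stated values on the $x_{s'}$.

Both sides of \eqref{dsigma} are derivations along $\sigma$. They agree on $\Lambda'$ and on all $x_{s'}$, hence on $B'$ by \'etaleness. So they agree on $ty_{s'}$, and on $y_{s'}$ after dividing by $p$. Formula \eqref{dtheta} follows from \eqref{dsigma} and $tv=pw$. It shows by induction on $m$ that $\partial_{s}\vartheta^{m}(y_{s'})$ lies in the $\cB'$-algebra generated by all the $\vartheta^{l}(y_{s'})$. Hence the $\partial_{s}$ act on the cover of $\cD_{\Sigma}$. Being $\Lambda'$-linear, they act on $\cD_{\Sigma}$.

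Finally, $\partial_{s^{*}}g$ and $\sum_{g(s)=s^{*}}g\,\partial_{s}$ are derivations along $g$ that agree on $\Lambda$ and on the $x_{s}$. They agree on $\cB$ by \'etaleness, on the $y_{s}$ because $t$ is injective in grade $0$, and on the $\vartheta^{m}(y_{s})$ by \eqref{dtheta}. So they are equal. For $g=\mathrm{id}$ this shows that the $\partial_{s}$ do not depend on our choices.
\end{proof}

Let $K_{\Sigma}$ be the exterior algebra over $\cD_{\Sigma}$ on symbols $dx_{s}$ of grade $1$ and degree $1$, with differential $\sum_{s}dx_{s}\,\partial_{s}$. By the lemma it is functorial in $(\Lambda,B,\Sigma)$. For $\Sigma=T$ and $\tilde{B}=\cB_{0}/p^{m}$, a smooth lifting of $B/p^m$ to $A/p^{m}$, we have
\begin{equation}\label{local}
K_{T}/p^{m}=\bigl(\Lambda\otimes_{A}\tilde{B}\xrightarrow{t\otimes d}\Lambda(-1)\otimes_{A}\Omega^{1}_{\tilde{B}/A}\xrightarrow{t\otimes d}\Lambda(-2)\otimes_{A}\Omega^{2}_{\tilde{B}/A}\to\cdots\bigr).
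\end{equation}

\begin{Lemma}[Poincar\'e lemma]\label{poincare}
The map $K_{T}/p^{m}\to K_{\Sigma}/p^{m}$ is a quasi-isomorphism of bounded complexes of flat $\Lambda/p^{m}$-modules.
\end{Lemma}

\begin{proof}
For $s\notin T$ let $E_{s}=\bigoplus_{k}\cB y_{s,k}$ be the uncompleted algebra of Proposition~\ref{onevariable}. Then $\cD_{\Sigma}/p^{m}$ is the tensor product of the $E_{s}/p^{m}$ over $\cB/p^{m}$, which gives flatness. Comparing leading coefficients in the cover, we find
\[
\partial_{s}y_{s,k}\in\cB_{0}^{\times}\,y_{s,k-1}+\sum_{j<k-1}\cB\,y_{s,j}\qquad(k\geq1).
\]
So these elements form a basis of $E_{s}$, and $\cB\to(E_{s}\xrightarrow{\partial_{s}}E_{s}\,dx_s)$ is a $\cB$-linear homotopy equivalence. Now filter $K_{\Sigma}/p^{m}$ by the number of factors $dx_{s}$ with $s\in T$. The graded pieces are direct sums of shifted copies of the tensor product of these two-term complexes modulo $p^{m}$, and the lemma follows.
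\end{proof}

To glue, we use all charts at once, as in \cite{BMS18}. Let $\cK_{m}$ be the complex of sheaves of graded $\Lambda/p^{m}$-modules on $X$ associated with
\[
\operatorname{Spec}B\longmapsto\varinjlim_{\Sigma}K_{\Sigma}/p^{m}.
\]
By Lemma~\ref{poincare} it is quasi-isomorphic to \eqref{local} on every affine open with coordinates. Put
\[
M^{(m)}=R\Gamma(X,\cK_{m}),\qquad M=R\varprojlim_{m}M^{(m)}.
\]
These objects are functorial in $(X,\Lambda)$. Let $N$ bound the relative dimension of $X$. A finite \v{C}ech covering and \eqref{local} show that $M^{(m)}$ is a finite iterated extension of shifts of modules $\Lambda(-j)\otimes_{A}U$, with $0\leq j\leq N$ and $U$ flat over $A/p^{m}$. They also show that $M^{(m)}$ commutes with derived base change in $\Lambda$, and that $M^{(m+1)}\otimes^{L}_{\Lambda/p^{m+1}}\Lambda/p^{m}=M^{(m)}$.

\medskip
\emph{Crystalline cohomology and the Hodge filtration.} The grade $0$ part of $\cD_{\Sigma}/p^{m}$ is the PD-polynomial algebra over $\tilde{B}$ in the $x_{s}-f_{s}$, $s\notin T$. If $m$ is large and $\Sigma$ generates $B$, then by \'etaleness it is the PD-envelope of $(A/p^{m})[x_{s}:s\in\Sigma]\to B$ relative to $A/p^m$. Its de Rham complex is $K^{\tau}_{\Sigma}/p^{m}$, which is also the grade $0$ part of $K_{\Sigma}/p^{m}$. Hence $M_{0}=M^{\tau}=R\Gamma_{\cris}(X/A)$ by (\cite{BO78}, Thm.~7.1).

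The projection $\cD_{\Sigma}\to B[t]$ and $dx_{s}\mapsto ds$ define a map
\begin{equation}\label{hodge}
K_{\Sigma}\longrightarrow\bigoplus_{r}\Omega^{\geq r}_{B/R}.
\end{equation}
In grade $r$ it is $\tau$ followed by the usual map $K^{\tau}_{\Sigma}\to\Omega^{\bullet}_{B/R}$, so it is a map of complexes. By \eqref{local} it identifies $\cK_{m}\otimes^{L}_{\Lambda/p^m}R[t]$ with $\bigoplus_{r}\Omega^{\geq r}_{X/R}$ for large $m$.

\medskip
\emph{Frobenius.} Extend $\sigma$ multiplicatively to $K_{\Sigma}\to K_{\Sigma}^{\tau}$ by $\sigma(dx_{s})=x_{s}^{p-1}dx_{s}$. This is a map of complexes by \eqref{dsigma}. In grade $0$ it is the crystalline Frobenius, computed with the lift $x_{s}\mapsto x_{s}^{p}$. We obtain $F:\cK_{m}^{\sigma}\to\cK_{m}^{\tau}$. For $m=1$, in the model \eqref{local}, the source has zero differential and $F$ induces the inverse Cartier isomorphism of $\tilde{B}$ over $A/p$ (\cite{Kat70}, Thm.~7.2). So $F$ is a quasi-isomorphism for $m=1$, and by flatness for all $m$.

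\medskip
\emph{Perfectness.} Put $\bar\Lambda=\Lambda/p$ and $G=\bar\Lambda/t$, so that $G_{0}=R/p$. After tensoring with $G$ the differential of \eqref{local} vanishes. Hence the $j$-th cohomology sheaf of $\cK_{1}\otimes G$ is induced from its part of grade $j$, which \eqref{hodge} identifies with $\Omega^{j}_{X/R}/p$. Thus $M^{(1)}\otimes^{L}_{\bar\Lambda}G$ is an iterated extension of the complexes $R\Gamma(X,\Omega^{j}_{X/R})\otimes^{L}_{R}G(-j)[-j]$, and is perfect. The map $\sigma:\bar\Lambda\to A/p$ factors through $G$. So $(M^{(1)})^{\sigma}$ is perfect over $A/p$, and so is the isomorphic complex $(M^{(1)})^{\tau}=M^{(1)}_{0}$.

Let $\mathcal{T}$ be the localising subcategory of the derived category of graded $\bar\Lambda$-modules generated by the $\bar\Lambda(-j)$, $0\leq j\leq N$. Consider a complex $C\in\mathcal{T}$ with cohomology in degrees $\leq n$, such that $C\otimes^{L}G$ and $C_{0}$ are perfect. We claim that $H=H^{n}(C)$ is generated by finitely many elements of grades $0,\ldots,N$.

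The usual construction of resolutions gives a complex $P$ of direct sums of these $\bar\Lambda(-j)$, in degrees $\leq n$, and a map $P\to C$ that is a quasi-isomorphism in grades $0,\ldots,N$. Its cone lies in $\mathcal{T}$ and is orthogonal to the generators, so it is zero. Hence $H$ is generated in grades $0,\ldots,N$. Next, $H/tH$ and $H_{0}$ are top cohomology groups of perfect complexes, so they are finitely generated over $G$ and $A/p$ respectively. Dividing $H$ by finitely many homogeneous elements we therefore get a module $H'$ with $H'=tH'$ and $H'_{0}=0$. The second equality shows that $t^{N}$ kills the generators of $H'$. So $H'=t^{N}H'=0$, which proves the claim.

Apply the claim to $C=M^{(1)}$, map a finite free module onto the top cohomology, pass to the cone, and repeat. This resolves $M^{(1)}$ by a bounded above complex of finite free graded modules. Since $M^{(1)}$ has finite Tor-amplitude, it is perfect.

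Perfectness lifts along nilpotent ideals, and the limit of a compatible system of perfect complexes along such ideals is perfect with the given reductions (\cite{Stacks}, Tags 09AR and 0CQG). The proofs lift a complex of finite projective modules step by step, and apply unchanged to graded modules. So $M$ is perfect over $\Lambda$, with $M\otimes^{L}\Lambda/p^{m}=M^{(m)}$. The statements proved above for all $M^{(m)}$ now pass to the limit. This proves Theorem~\ref{general}(a).

\subsection{Proof of Theorem \ref{general}(b)}

If all $H^{n}(M)$ are finite projective, then $M$ is the direct sum of its shifted cohomology groups. These are then displays and commute with base change. Applying $\tau$ gives (B2). The cohomology of $M\otimes^{L}R[t]$ is projective over $R[t]$. So $t$ is injective on it and its reduction modulo $t$ is projective, which is (B1).

Conversely assume (B1) and (B2), and represent $M$ by a bounded complex $P$ of finite projective graded modules. Its base change $\bar{P}$ to $R=R[t]/t$ computes Hodge cohomology. So $\bar{P}$ is the sum of its cohomology and a split acyclic complex. By the facts recalled in Def.~\ref{frame} we can lift this decomposition of the terms to $P$. The components of the differential that lift isomorphisms are again isomorphisms, and we cancel them. We may thus assume that $\bar{P}$ has zero differential.

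By (B2) the complex $P^{\tau}$ is split, and $H^{n}(P^{\tau})\otimes_{A}R=H^{n}_{\dR}(X/R)$. By (B1) this module has the same rank as $\bar{P}^{n}$. Hence $H^{n}(P^{\tau})$ and $(P^{n})^{\tau}$ have the same rank at every maximal ideal of $A$, and the differential of $P^{\tau}$ vanishes.

The complex $P^{\sigma}$ is quasi-isomorphic to $P^{\tau}$. Its terms have the same ranks as those of $P^\tau$, because $\sigma$ lifts Frobenius. So its differential vanishes as well. Write the terms of $P$ as summands of free graded modules. The matrix entries of the differential are homogeneous and killed by $\sigma$ and $\tau$, so they are zero. Therefore $H^{n}(M)=P^{n}$.

\subsection{Proof of Theorem \ref{general}(c)}

Recall the maps of \cite{LZ07,GL21}. In degree $j$, the map $\hat{\iota}_{r}$ is $p$, $V$ or the identity according as $j<r$, $j=r$ or $j>r$. The map $\hat{F}_{r}$ is the identity for $j<r$ and $p^{j-r}F$ for $j\geq r$. The sum $\bigoplus_{r}\cN^{r}W\Omega^{\bullet}_{X/R}$ is a complex of graded $\cW_{R}$-modules, in which $t$ acts by $\hat{\iota}$. An element $V\xi$ of grade $i\geq 1$ acts on $\cN^{r}$ by $\xi\hat{F}_{r}$ in degrees $<r+i$, and by multiplication with $p^{i-1}V\xi$ in the other degrees. For $i=1$ this is $\hat{\alpha}_{r}$.

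Apply Lemma~\ref{kappa} to $\cD_{\Sigma}$. In grade $0$ it gives a PD-morphism $\kappa$ to $W(B)$ with $\kappa(x_{s})=[s]$. The differential of $W\Omega^{\bullet}_{B/R}$ is a PD-derivation. So $\kappa$ extends to the comparison map $K_{\Sigma}^{\tau}\to W\Omega^{\bullet}_{B/R}$ of \cite{LZ04}, with $dx_{s}\mapsto d[s]$. Let $\omega\in K_{\Sigma}$ have grade $r$ and degree $j$. From \eqref{kappaV} and $Fd[s]=[s]^{p-1}d[s]$ we get
\[
\kappa\sigma(\omega)=p^{j-r}F\kappa\tau(\omega)\quad(j\geq r),\qquad
\kappa\tau(\omega)=p^{r-j-1}V\kappa\sigma(\omega)\quad(j<r).
\]
Define $c(\omega)=\kappa\tau(\omega)$ for $j\geq r$ and $c(\omega)=\kappa\sigma(\omega)$ for $j<r$. The two formulas show that
\[
c:K_{\Sigma}\longrightarrow\bigoplus_{r}\cN^{r}W\Omega^{\bullet}_{B/R}
\]
is a map of complexes, linear over $\kappa:\Lambda\to\cW_{R}$, and that $\hat{F}_{r}c=\kappa\sigma$. It is functorial in $(B,\Sigma)$.

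Let $\cW^{(e)}$ be the quotient of $\cW_{R}$ with $W_{e}(R)$ in grades $\leq0$ and $VW_{e-1}(R)$ in positive grades. Let $\cN^{r}W_{e}\Omega^{\bullet}$ have the terms $W_{e-1}\Omega^{j}$ for $j<r$ and $W_{e}\Omega^{j}$ for $j\geq r$. We claim that $c$ induces quasi-isomorphisms
\begin{equation}\label{compare}
(K_{T}\otimes_{\Lambda}\cW^{(e)})_{r}\longrightarrow\cN^{r}W_{e}\Omega^{\bullet}_{B/R}
\end{equation}
for all $r$ (compare \cite{LZ07}, \S4). Put $B_{e}=\cB_{0}\otimes_{A}W_{e}(R)$. The source has the terms $VW_{e-1}(R)\otimes\Omega^{j}_{B_{e}/W_{e}(R)}$ for $j<r$ and $\Omega^{j}_{B_{e}/W_{e}(R)}$ for $j\geq r$.

Let first $B=R[T]$. By (\cite{LZ04}, \S\S2--3), $W_{e}\Omega^{\bullet}_{B/R}$ is the direct sum of subcomplexes $W_{e}\Omega^{\bullet}(k)$ indexed by weights $k\in\ZZ[1/p]_{\geq0}^{T}$. The map $F$ multiplies weights by $p$ and $V$ divides them by $p$. The integral weights make up the de Rham complex of $W_{e}(R)[T]$. For non-integral $k$ the subcomplex is acyclic and lies in $\operatorname{im}V+\operatorname{im}dV$. So the target of \eqref{compare} is the sum of the complexes
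\[
\cdots\xrightarrow{d}W_{e-1}\Omega^{r-1}(pk)\xrightarrow{dV}W_{e}\Omega^{r}(k)\xrightarrow{d}\cdots.
\]
In degrees $<r$ the map \eqref{compare} sends $V\xi\otimes x^{k}\,d\log x_{I}$ to $\xi[T]^{pk}\,d\log[T]_{I}$, where $I$ is contained in the support of $k$. Hence \eqref{compare} is an isomorphism onto the summands with $k$ integral.

Let $k$ be non-integral. Then $W_{e-1}\Omega^{\bullet}(pk)$ is also acyclic, since $pk$ is either non-integral or has a coordinate prime to $p$. If $dV\omega=0$, then $d\omega=FdV\omega=0$, so $\omega$ is exact. A cycle in $W_{e}\Omega^{r}(k)$ has the form $d(V\omega+dV\omega')=dV\omega$. So the summand is acyclic, and the claim holds for $R[T]$.

For general $B$ choose $l$ with $p^{l}W_{e}(R)=0$. The map \eqref{compare} for $R[T]$, including the differentials, is linear over $W_{e+l}(R)[T]$ acting through the $l$-th iterate of the Frobenius lift. Its flat base change to $B_{e+l}$ is the map \eqref{compare} for $B$, by the termwise isomorphisms in the proof of (\cite{LZ04}, Thm.~3.5). This proves the claim.

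It follows that $M\otimes^{L}\cW^{(e)}\cong\bigoplus_{r}R\Gamma(X,\cN^{r}W_{e}\Omega^{\bullet}_{X/R})$, compatibly in $e$. Since $M$ is perfect, the limit over $e$ gives Theorem~\ref{general}(c).

\subsection{Proof of Theorem \ref{crystal}}

By Example~\ref{witt}, $\cW^{\pd}_{S/R}$ is a $\delta$-frame for $R$, functorial in $S\to R$, with $\ker\sigma\cap\ker\tau=0$ in each grade. Put $M_{S/R}(X)=M(X/\cW^{\pd}_{S/R})$. Then (a) follows from Theorem~\ref{general}(a),(b). Part (c) follows in the same way from Example~\ref{small}. The first assertion of (b) is base change along the morphism of $\delta$-frames $\cW_{S}\to\cW^{\pd}_{S/R}$.

For the second assertion of (b), take the map $c$ of the previous subsection for $X_{S}$ and $\Lambda=\cW_{S}$, where $\kappa$ is the identity. The relative Nygaard complexes form a graded module over $\cW^{\pd}_{S/R}$. In it, $\tilde{a}\in\tilde{\fa}^{[i]}$ kills the summands marked $[F]$ and acts by multiplication on the others. Extend $c$ linearly to this frame, and truncate at Witt length $e$. We get a map of complexes that contains \eqref{compare} as a map of subcomplexes. On the quotients, in grade $r$ and degree $j<r$, it is
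\[
\fa^{[r-j]}\otimes_{S}\Omega^{j}_{X_{S}/S}\longrightarrow\tilde{\fa}^{[r-j]}W_{e}\Omega^{j}_{X_{S}/S}.
\]
This map is surjective, because $F\tilde{\fa}=0$ implies that $\tilde{\fa}$ kills the images of $V$ and $dV$. It is injective, because its composite with the projection to the flat $S$-module $\Omega^{j}_{X_{S}/S}$ is injective. So the extended map is a quasi-isomorphism. Taking cohomology and the limit over $e$ proves (b).

\subsection{Proof of Theorem \ref{optimal}}

The examples are deformations of Fermat hypersurfaces.

\begin{Lemma}\label{fermat}
Let $1\leq n\leq k<n+p$. There are a smooth projective hypersurface $\cX$ of relative dimension $n$ over $\ZZ_{p}[[\lambda]]$, a global $n$-form $\omega$ on $\cX$, and a global $n$-form $\omega'$ on the fibre $\cX_{0}$ at $\lambda=0$, with the following property. If $\nabla$ is the Gauss-Manin derivative in $\lambda$, the cup products
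\[
c_{l}=\langle\omega',(\nabla^{l}\omega)|_{\lambda=0}\rangle\in\ZZ_{p}
\]
satisfy $c_{l}=0$ for $l<k$, $c_{k}\in\ZZ_{p}^{\times}$, and $c_{l}\in p\ZZ_{p}$ for $l>k$.
\end{Lemma}

\begin{proof}
We use vectors in $\ZZ^{n+2}$, indexed by $0,\ldots,n+1$. Write $\mathbf{1}=(1,\ldots,1)$ and $|u|=\sum u_{i}$, and put $\mu=(k-n,0,\ldots,0)$. For a large prime $q$ choose integer vectors $\beta,g$ with $|\beta|=|g|=q$, $p\mid\beta_{0}$, and
\[
\beta_{i}=\frac{q}{n+2}+O(1),\qquad g_{i}=\frac{q}{k}\Bigl(\mu_{i}+\frac{n}{n+2}\Bigr)+O(1).
\]
This is possible because in both cases the main terms add up to $q$. Put $\alpha=q(\mu+\mathbf{1})-\beta-kg$. Then $|\alpha|=q$ and $\alpha_{i}=q/(n+2)+O(1)$. Fix $q>\max(k,p)$ so large that $0<\alpha_{i},\beta_{i}<q$ and $p\leq g_{i}<q$ for all $i$.

Let $f=\sum x_{i}^{q}$, let $\cX$ be given by $f-\lambda x^{g}=0$, and put $\Omega=\sum(-1)^{i}x_{i}\,dx_{0}\cdots\widehat{dx_{i}}\cdots dx_{n+1}$. For a vector $u$ with positive entries and $|u|=(l+1)q$, set
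\[
[u]=l!\,\res\frac{x^{u-\mathbf{1}}\Omega}{f^{l+1}}\in H^{n}_{\dR}(\cX_{0})[1/p].
\]
Take $\omega=\res(x^{\alpha-\mathbf{1}}\Omega/(f-\lambda x^{g}))$ and $\omega'=[\beta]$. These are integral $n$-forms, and $(\nabla^{l}\omega)|_{\lambda=0}=[\alpha+lg]$.

We compute $c_{l}$ in characteristic $0$. The group of diagonal matrices of $q$-th roots of unity acts on $[u]$ by the character $u\bmod q$. So $c_{l}=0$ unless $\alpha+\beta+lg\equiv0\bmod q$, that is, unless $l=k+jq$ with $j\geq0$. In that case
\[
\alpha+lg=(q\mathbf{1}-\beta)+q(\mu+jg).
\]
Reduction of the pole order \cite{Gri69} gives $[u+q\mathbf{e}_{i}]=(u_{i}/q)[u]$ for the standard basis vectors $\mathbf{e}_{i}$. By the formula of Carlson and Griffiths \cite{CG80}, the cup product of $\res(P\Omega/f)$ and $\res(P'\Omega/f^{n+1})$ is $\pm q/n!$ times the Grothendieck residue of $PP'$ with respect to the partial derivatives $qx_{i}^{q-1}$ of $f$. Hence $\langle[\beta],[q\mathbf{1}-\beta]\rangle=\pm q^{-n-1}$, and
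\[
c_{k+jq}=\pm q^{-n-1}\prod_{i=0}^{n+1}\ \prod_{s=1}^{\mu_{i}+jg_{i}}\Bigl(s-\frac{\beta_{i}}{q}\Bigr).
\]
For $j=0$ the double product is congruent to $(k-n)!$ modulo $p$, so it is a unit. For $j>0$ it is divisible by $p$, since $g_{i}\geq p$.
\end{proof}

Let $a$ lie in the PD-ideal $\fa$ of $S$. The fibres $\cX_{a}$ and $\cX_{0}$ over $S$ have the same reduction to $R$. They satisfy (B1) and (B2), because they lift to hypersurfaces over $W(S)$, and smooth hypersurfaces satisfy (B1) over any base (\cite{Del73}, Thm.~1.5). The crystalline isomorphism $H^{n}_{\dR}(\cX_{a}/S)\cong H^{n}_{\dR}(\cX_{0}/S)$ is given by the Taylor series of the Gauss-Manin connection (\cite{Ber74}, V.3.6). So the restriction $\omega_{a}$ of $\omega$ to $\cX_{a}$ satisfies
\begin{equation}\label{period}
\langle\omega',\omega_{a}\rangle=\sum_{l\geq k}c_{l}\gamma_{l}(a).
\end{equation}

Suppose that $\fa_{\bullet}$ is sufficient in degree $n$. Take the display of a lifting $X_{S}$ and base change it to $\cW_{S/R}(\fa_{\bullet})$. A normal decomposition shows that the image of its grade $n$ part in $H^{n}_{\dR}(X_{S}/S)$ is $\sum_{j}\fa_{n-j}\Fil^{j}$. This submodule must be the same for $\cX_{a}$ and $\cX_{0}$. For $\cX_{a}$ it contains $\omega_{a}$. For $\cX_{0}$ it pairs with $\omega'$ into $\fa_{n}$, because $\omega'$ is orthogonal to $\Fil^{1}$. Hence
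\begin{equation}\label{constraint}
\sum_{l\geq k}c_{l}\gamma_{l}(a)\in\fa_{n}.
\end{equation}

We prove (a). If $\fa^{[i]}\subset\fa_{i}$ for all $i$, then $\fa_{\bullet}$ is sufficient by Theorem~\ref{crystal}(b) and base change. Conversely let $\fa_{\bullet}$ be sufficient in all degrees. Fix $a\in\fa$, and let $\mathfrak{b}_{n}$ be the ideal generated by the $\gamma_{l}(a)$ with $l\geq n$. Taking $k=n$ in \eqref{constraint} gives $\gamma_{n}(a)\in\fa_{n}+p\mathfrak{b}_{n}$ for every $n\geq1$. Both chains of ideals decrease, so $\mathfrak{b}_{n}\subset\fa_{n}+p\mathfrak{b}_{n}$. As $p$ is nilpotent, $\mathfrak{b}_{n}\subset\fa_{n}$. Since $\fa_{\bullet}$ is multiplicative, we get $\fa^{[n]}\subset\fa_{n}$.

For (b) take $k=\max(n,p)$, $S=\FF_{p}\langle x\rangle/(x)^{[k+1]}$ and $a=x$. The sum in \eqref{constraint} is a unit times $\gamma_{k}(x)$. A product $\gamma_{l_{1}}(x)\cdots\gamma_{l_{n}}(x)$ with $l_{i}\geq1$ and $\sum l_{i}=k$ vanishes unless the $l_{i}$ add without carries in base $p$. That is impossible, because the digit sum of $k$ is less than $n$. So $\gamma_{k}(x)\notin\fa^{n}$, and \eqref{constraint} fails.

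\subsection{Proof of Theorem \ref{windows}}

Assume (iii), and let $\Lambda$ be the $\delta$-frame of Example~\ref{torsionfree}, with its ideals $J_{i}$. By Theorem~\ref{general}(b), $H^{n}(M(X/\Lambda))$ is a display. Write it as $\bigoplus L_{i}\otimes_{A}\Lambda(-i)$. By Theorem~\ref{general}(a) the $L_{i}$ define a window on $H=H^{n}_{\cris}(X/A)$. This proves (i).

For any window $H=\bigoplus L_{i}$, the definition of the $J_{i}$ gives
\[
\bigoplus_{i}J_{r-i}L_{i}=\{x\in H:\ (x\bmod\fa H)\in\Fil^{r},\ \ \phi(x)\in p^{r}H\},
\]
where $J_{i}=A$ for $i\leq0$. The right side does not depend on the $L_{i}$. So every window is a normal decomposition of $H^{n}(M(X/\Lambda))$, and the last assertion of the theorem follows from Theorem~\ref{general}(c).

Clearly (i) implies (ii). To see that (ii) implies (iii), apply Lemma~\ref{fermat} with $n=k=p$. Let $H$ be the $p$-th crystalline cohomology of $\cX_{0}\otimes\FF_{p}$ over $\ZZ_{p}$, and use \eqref{period} for $a=p\in\ZZ_{p}$. For $l\geq p$ the valuation of $p^{l}/l!$ is at least $p-1$, with equality for $l=p$. Hence $\langle\omega',\omega_{p}\rangle$ has valuation exactly $p-1$. Since $\langle\phi x,\phi y\rangle=p^{p}\langle x,y\rangle$, the classes $\phi\omega'$ and $\phi\omega_{p}$ cannot both lie in $p^{p}H$. So for one of the two hypersurfaces $Y=\cX_{0},\cX_{p}$ over $\ZZ_{p}$ there is a form
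\begin{equation}\label{bad}
\omega_{Y}\in H^{0}(Y,\Omega^{p}_{Y/\ZZ_{p}})\quad\text{with}\quad\phi\omega_{Y}\notin p^{p}H.
\end{equation}
Choose a linear form $\ell:H\to\ZZ_{p}$ with $\ell(\phi\omega_{Y})=p^{p-1}$.

Now take $X=Y_{R}$. Then $H^{p}_{\cris}(X/A)=H\otimes A$, with Frobenius $\phi\otimes\sigma$. If it carries a window, then $L_{p}$ contains an element $\omega_{Y}\otimes1-\sum b_{j}\otimes a_{j}$ with $b_{j}\in H$ and $a_{j}\in\fa$. The Frobenius of this element is divisible by $p^{p}$. Applying $\ell$, we see that $w=\sum\ell(\phi b_{j})a_{j}\in\fa$ satisfies $\sigma(w)\equiv p^{p-1}\bmod p^{p}A$. This proves Theorem~\ref{windows}.

\begin{Remark*}
For $r<p$, Langer (\cite{Lan18}, Thm.~0.2) identifies $\cN^{r}W\Omega^{\bullet}$ with the complex $\mathcal{F}^{r}\Omega^{\bullet}$ of a lifting. This is the main input of \cite{GL21}. By \eqref{bad} there is in general no such identification for $r=p$ that is compatible with the maps to crystalline cohomology. Indeed, the image of $\mathbb{H}^{p}(\mathcal{F}^{p}\Omega^{\bullet}_{Y})$ in $H$ contains $\omega_{Y}$, whereas $\phi$ is divisible by $p^{p}$ on the image of $\mathbb{H}^{p}(\cN^{p}W\Omega^{\bullet})$.
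\end{Remark*}

\appendix
\section{Appendix}

We recall frames and displays in the form given in \cite{Lau21}, and then introduce $\delta$-frames.

\begin{Def}\label{frame}
A \emph{frame} is a $\ZZ$-graded ring $\Lambda$ with $p$-adically complete graded pieces, together with an element $t\in\Lambda_{-1}$ and a ring homomorphism $\sigma:\Lambda\to A=\Lambda_{0}$. We require that $\Lambda_{\leq0}$ is the polynomial ring $A[t]$, that $\sigma(t)=p$, and that $\sigma|_{A}$ lifts Frobenius. Let $\tau:\Lambda\to\Lambda/(t-1)=A$ be the projection. The ideal $\cJ=t\Lambda_{1}$ is nil modulo $p$, so it lies in the Jacobson radical of $A$.

A \emph{display} is a finite projective graded $\Lambda$-module $P$ with an isomorphism $F:P^{\sigma}\to P^{\tau}$ between its base changes along $\sigma$ and $\tau$. A \emph{perfect display} is a perfect complex of graded modules with such an isomorphism in the derived category.

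Every finite projective graded module has a \emph{normal decomposition} $\bigoplus L_{i}\otimes_{A}\Lambda(-i)$ with finite projective $A$-modules $L_{i}$. Finite projective graded modules lift from $A/\cJ$ to $\Lambda$, and a map between them is bijective if its base change to $A/\cJ$ is bijective (\cite{Lau21}, \S3.1). The $L_{i}$ and the maps $F|_{L_{i}}$ are the standard data of \cite{LZ07,GL21}. The maps $\iota_{r}$, $\alpha_{r}$, $F_{r}$ of these papers are multiplication by $t$, multiplication by $\Lambda_{1}$, and $F|_{P_{r}}$.
\end{Def}

\begin{Def}\label{deltaframe}
Consider frames $\Lambda$ with elements $v\in\Lambda_{p}$, $w\in\Lambda_{p-1}$ and maps $\vartheta:\Lambda_{i}\to\Lambda_{pi}$ for $i\geq0$, such that
\begin{equation}\label{axioms}
\sigma(v)\in A^{\times},\qquad tv=pw,\qquad z^{p}-v^{i}\sigma(z)=p\vartheta(z)\quad(z\in\Lambda_{i}).
\end{equation}
Morphisms preserve all these data. A \emph{cover} of $\Lambda$ is a surjective morphism $\Lambda'\to\Lambda$ with $\Lambda'$ torsion-free, by which we always mean $p$-torsion-free. We call $\Lambda$ a \emph{$\delta$-frame} if it has a cover. It is a $\delta$-frame \emph{for $R$} if moreover $t:\Lambda_{1}\to A$ is injective and $p$ is nilpotent in $R=A/\cJ$.
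\end{Def}

On $A$ the map $\delta=-\vartheta$ is a $\delta$-structure with Frobenius $\sigma$. In a torsion-free $\delta$-frame we have $\sigma(w)=\sigma(v)$. Applying $\sigma$ to \eqref{axioms} for $z=v$ and $z=w$ gives $\sigma(v)^{p}\equiv\sigma(v)^{p-1}\equiv1$, so $\sigma(v)\equiv1\bmod p$.

The following identities are immediate in a cover, so they hold in every $\delta$-frame:
\begin{equation}\label{identities}
\begin{aligned}
\vartheta(z+z')&=\vartheta(z)+\vartheta(z')+\textstyle\sum_{0<j<p}\frac1p\binom{p}{j}z^{j}z'^{\,p-j},\\
\vartheta(zz')&=z^{p}\vartheta(z')+\vartheta(z)z'^{\,p}-p\vartheta(z)\vartheta(z'),\\
\vartheta(tz)&=t^{p}\vartheta(z)+(\tau(w)-1)v^{i-1}\sigma(z)\qquad(z\in\Lambda_{i},\ i\geq1).
\end{aligned}
\end{equation}
In particular $\vartheta$ is $p$-adically continuous and passes to completions.

\begin{Lemma}\label{basic}
(a) Let $\Lambda'\to\Lambda$ be a cover and $\cE'$ a torsion-free $\delta$-frame over $\Lambda'$. Then $\cE'\widehat{\otimes}_{\Lambda'}\Lambda$ is a $\delta$-frame covered by $\cE'$.

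(b) A fibre product of $\delta$-frames is a $\delta$-frame if it is torsion-free.
\end{Lemma}

\begin{proof}
(a) Let $\mathfrak{k}$ be the kernel of the cover. In grades $\geq0$ the ideal $\mathfrak{k}\cE'$ is additively generated by elements $t^{j}zz'$ with $z\in\mathfrak{k}$ and $z'\in\cE'$ of non-negative grades. It is stable under $\sigma$, and under $\vartheta$ by \eqref{identities}. So the operations pass to the quotient and to its completion.

(b) Only completeness needs an argument. The graded pieces are kernels of maps between complete groups, so they are derived complete. Being torsion-free, they are complete.
\end{proof}

\begin{Example}\label{witt}
Let $S\to R$ be a PD-thickening of $p$-adic rings and $\fa_{\bullet}$ a filtration by $p$-adically complete ideals. For $a\in\fa$ let $\tilde{a}\in W(\fa)$ be the logarithmic Teichm\"uller representative (\cite{Zin02}, 1.4). Its ghost components are $(a,0,0,\ldots)$, and $F\tilde a=0$. The frame $\cW_{S/R}(\fa_{\bullet})$ has $A=W(S)$ with $\sigma=F$, and $\Lambda_{i}=\tilde{\fa}_{i}\oplus VW(S)$ for $i\geq1$. In positive grades
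\[
(\tilde{a}+V\xi)(\tilde{b}+V\xi')=\widetilde{ab}+V(\xi\xi'),\qquad\sigma(\tilde{a}+V\xi)=\xi.
\]
The map $t$ is the inclusion on $\Lambda_{1}$, and is $\tilde{a}+V\xi\mapsto\tilde{a}+pV\xi$ on $\Lambda_{i}$ for $i\geq2$. Clearly $\ker\sigma\cap\ker\tau=0$ in each grade.

Let $p$ be nilpotent in $S$ and $\fa_{i}=\fa^{[i]}$. Let $v$ and $w$ be $V1$, placed in grades $p$ and $p-1$. Put $\vartheta=-\delta$ on $W(S)$, with the usual $\delta$-structure, and
\[
\vartheta(\tilde{a}+V\xi)=(p-1)!\,\widetilde{\gamma_{p}(a)}-V(\delta\xi)
\]
in positive grades. This makes sense because $\gamma_{p}(\fa^{[i]})\subset\fa^{[pi]}$. Since $v^{i}\xi=V(F\xi)$, the relations \eqref{axioms} hold.

To find a cover, let $S'$ be the completion of $\ZZ[X_{s}:s\in S]\langle Y_{a}:a\in\fa\rangle$, with its completed divided power filtration. The same formulas define a torsion-free $\delta$-frame on $W(S')$, which maps onto $\cW^{\pd}_{S/R}$. So $\cW^{\pd}_{S/R}$ is a $\delta$-frame for $R$.
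\end{Example}

\begin{Example}\label{small}
In the situation of Theorem~\ref{crystal}(c), let $\mathfrak{m}$ be the maximal ideal of $S$ and $k=S/\mathfrak{m}$. The small Witt ring $\WW(S)=W(k)\oplus\hat{W}(\mathfrak{m})$ of \cite{Zin01} is $p$-adically complete, is stable under $F$ and $V$, and contains $\tilde{\fa}$. The kernel of $\WW(S)\to S$ is $V\WW(S)$ (\cite{Lau21}, Examples 2.1.13 and 2.1.14).

It is also stable under $\delta$. Indeed $W(k)\to W(S)$ is a $\delta$-map, the ideal $\hat{W}(\mathfrak{m})$ is additively generated by the $V^{j}[a]$ with $a\in\mathfrak{m}$, and we have $\delta[a]=0$ and $\delta(V\xi)=\xi-p^{p-2}V(\xi^{p})$.

So $\WW(S)$ and the modules $\tilde{\fa}^{[i]}\oplus V\WW(S)$ form a subframe of $\cW^{\pd}_{S/R}$ that contains $v,w$ and is stable under $\vartheta$. Its preimage in a cover of $\cW^{\pd}_{S/R}$ is complete by the proof of Lemma~\ref{basic}(b). Hence it is a $\delta$-frame for $R$.
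\end{Example}

\begin{Example}\label{torsionfree}
Let $A\to R=A/\fa$ and $w$ be as in Theorem~\ref{windows}(iii). For $i\geq1$ put
\[
J_{i}=\{z\in\fa:\sigma(z)\in p^{i}A\}.
\]
These ideals contain powers of $p$, so they are complete, and $J_{1}=\fa$. Let $\Lambda_{i}=J_{i}$, with $t$ the inclusion and with Frobenius $\sigma_{i}=p^{-i}\sigma$. Then $w\in J_{p-1}$, $v=pw\in J_{p}$, and $\sigma_{p}(v)\equiv1\bmod p$.

For $z\in J_{i}$ the element $\vartheta(z)=(z^{p}-v^{i}\sigma_{i}(z))/p$ lies in $\fa$, because $z^{p}/p$ and $v/p$ do. Moreover
\[
p^{-pi}\sigma(\vartheta(z))=\bigl(\sigma_{i}(z)^{p}-\sigma_{p}(v)^{i}\sigma(\sigma_{i}(z))\bigr)/p\in A.
\]
So $\vartheta(J_{i})\subset J_{pi}$, and $\Lambda$ is a $\delta$-frame for $R$. The map $\tau$ is injective in each grade.
\end{Example}

\begin{Lemma}\label{kappa}
Let $\Lambda$ be a $\delta$-frame for $R$. Then $\cJ$ has a unique PD-structure with
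\begin{equation}\label{gamma}
(p-1)!\,\gamma_{p}(tz)=\sigma(z)-\delta(tz)=t^{p}\vartheta(z)+\tau(w)\sigma(z)\qquad(z\in\Lambda_{1}).
\end{equation}
In the examples above it is the usual one. The $\delta$-map $\kappa:A\to W(A)\to W(R)$ is a PD-morphism, and
\begin{equation}\label{kappaV}
\kappa(tz)=V\kappa(\sigma z)\qquad(z\in\Lambda_{1}).
\end{equation}
It extends to a frame homomorphism $\kappa:\Lambda\to\cW_{R}$, given by $z\mapsto V\kappa(\sigma z)$ in positive grades.
\end{Lemma}

\begin{proof}
Let $\Lambda'$ be a cover with kernel $\mathfrak{k}$, and let $\cJ'=t\Lambda'_{1}$. In $\Lambda'$ the last two expressions in \eqref{gamma} equal $(tz)^{p}/p$. So $\cJ'$ is stable under $x\mapsto x^{p}/p$ and is a PD-ideal. As $t$ is injective on $\Lambda_{1}$, we have $\cJ'\cap\mathfrak{k}=t\mathfrak{k}_{1}$, which is a sub-PD-ideal by the same formula. Hence the divided powers descend to $\cJ$. They are determined by $\gamma_{p}$. In Example~\ref{witt} the formula gives the usual values $\gamma_{p}(\tilde{a})=\widetilde{\gamma_{p}(a)}$ and $(p-1)!\,\gamma_{p}(V\xi)=p^{p-2}V(\xi^{p})$.

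Computed in $W(\Lambda'_{0})$, the difference of the two sides of \eqref{kappaV} has ghost components $(tz,0,0,\ldots)$. So it is the logarithmic Teichm\"uller representative of $tz$. It lies in $W(\cJ')$ and maps to zero in $W(R)$. This proves \eqref{kappaV}. The first equality in \eqref{gamma} now shows that $\kappa$ is a PD-morphism. The last assertion follows from \eqref{kappaV} and the formulas in Example~\ref{witt}.
\end{proof}

\end{document}
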